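\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sv}{\mathsf v}
\newcommand{\se}{\mathsf e}
\newcommand{\sk}{\mathsf k}
\newcommand{\pen}{\mathsf b}
\newcommand{\sB}{\mathsf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title[Contact process on interchange process: second order]{Second-order asymptotics for the contact process on the interchange process}
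\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Particles of density $p$ move on $\Z^d$ by an interchange process of rate $\sv$ and carry an infection with transmission rate $\lambda$ and recovery rate $1$. Hil\'ario, Ungaretti, Valesin and Vares proved that the critical rate $\lambda_c(\sv,p)$ tends to $1/(2dp)$ as $\sv\to\infty$. We find the next term, with its constant, for all $p\in(0,1]$ and $d\ge2$. It has order $1/\sv$ for $d\ge3$ and $\log(\sv)/\sv$ for $d=2$. The planar constant is new even for $p=1$, where it is twice the value previously expected. For $d=1$ we show that the correction is $O(\sv^{-1/3})$ for every $p$, and that this order is exact when $p$ is close to $1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Model}
The \emph{interchange-and-contact process} was introduced by Hil\'ario, Ungaretti, Valesin and Vares~\cite{HUVV}. Its state is a pair $(\xi,I)$, where $\xi\in\{0,1\}^{\Z^d}$ marks the sites that hold a particle, and $I\subseteq\{x:\xi(x)=1\}$ is the set of infected particles. It evolves as follows:
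\begin{itemize}
\item each infected particle becomes healthy at rate $1$;
\item each infected particle infects each healthy neighboring particle at rate $\lambda$;
\item the contents of the two endpoints of each edge are exchanged at rate $\sv$.
\end{itemize}
Start with an infected particle at the origin, and put a healthy particle at every other site independently with probability $p$. The probability that $I_t$ never becomes empty is non-decreasing in $\lambda$. We write $\lambda_c(\sv,p)$ for the infimum of the rates at which it is positive.

\subsection{Background}
For $p=1$ the model is the contact process with stirring. Durrett and Neuhauser~\cite{DN} showed that $2d\lambda_c(\sv,1)\to1$. Konno~\cite{Kon} found that the error has order $\sv^{-1/3}$, $\log(\sv)/\sv$ and $1/\sv$ for $d=1$, $d=2$ and $d\ge3$, respectively. For $d\ge3$, the results of Katori~\cite{Kat} and of Berezin and Mytnik~\cite{BM} give
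\[
\lim_{\sv\to\infty}\sv\,\big(2d\lambda_c(\sv,1)-1\big)=\frac{G(0,0)-1}{2d},
\]
where $G$ is the Green function of discrete-time simple random walk. For $d=2$, Levit and Valesin~\cite{LV} proved that
\begin{equation}\label{eq_LV}
\liminf_{\sv\to\infty}\frac{\sv}{\log\sv}\,\big(4\lambda_c(\sv,1)-1\big)\ge\frac1{4\pi},
\end{equation}
and expected this constant to be sharp.

For $p<1$ the infection lives in a conservative, slowly mixing environment. The main theorem of~\cite{HUVV} is that $\lambda_c(\sv,p)\to1/(2dp)$. It gives no rate, and that paper asks for refinements like the ones above.

\subsection{Main result}
\begin{theorem}\label{thm_main}
Let $p\in(0,1]$.
\begin{enumerate}
\item[(i)] If $d\ge3$, then
\[
\lim_{\sv\to\infty}\sv\Big(\lambda_c(\sv,p)-\frac1{2dp}\Big)=\frac{(1+p)\,(G(0,0)-1)}{8d^2p^2}.
\]
\item[(ii)] If $d=2$, then
\[
\lim_{\sv\to\infty}\frac{\sv}{\log\sv}\Big(\lambda_c(\sv,p)-\frac1{4p}\Big)=\frac{1+p}{16\pi p^2}.
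\]
\item[(iii)] If $d=1$, then
\[
\limsup_{\sv\to\infty}\sv^{1/3}\Big|\lambda_c(\sv,p)-\frac1{2p}\Big|<\infty.
\]
Moreover, there is $p_0<1$ such that $\liminf_{\sv\to\infty}\sv^{1/3}(\lambda_c(\sv,p)-\frac1{2p})>0$ for all $p\ge p_0$.
\end{enumerate}
\end{theorem}

Taking $p=1$ in (ii) shows that the limit in~\eqref{eq_LV} exists and equals $1/(2\pi)$.

Part (iii) is less complete than (i) and (ii). We do not prove that a limit exists, and we do not determine the sign of the correction for $p<p_0$. For $d=1$ we expect the constant to be the critical value of a stochastic PDE like that of Mueller and Tribe~\cite{MT}, with an additional random potential.

\subsection{Motivation and related works}
For long-range contact processes, the correction to the mean-field threshold comes from infection attempts between close relatives; see Bramson, Durrett and Swindle~\cite{BDS} and Durrett and Perkins~\cite{DP}. Vacant sites add a second effect, of the same order and opposite sign. It resembles the Green function term in the annealed Lyapunov exponents of the parabolic Anderson model driven by exclusion~\cite{GHM}.

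Conservative environments are often handled by renormalization with sprinkling, as in \cite{BT,CKR,HUVV}. See also~\cite{BHO} for infections carried by a zero-range process. Here a change of density of the size of the correction would already alter the answer. We therefore prove a decoupling inequality that needs no sprinkling. Its closest relatives are the bounds of Erhard and Hairer~\cite{EH} on space-time cumulants of the exclusion process, and the use of negative dependence by Salez~\cite{Sal} to bound $L^2$ distances to a product measure.

We also borrow three standard devices: correctors in the spirit of Kipnis and Varadhan~\cite{KV}, the forward-backward martingales of Lyons and Zheng~\cite{LZ}, and the embedded binary trees of Sznitman~\cite{Szn} and R\'ath~\cite{Rat}.

\subsection{Ideas of proof}
Throughout the paper,
\[
\eps:=2dp\lambda-1,\qquad \eta_*:=\frac{1+p}{2dp},\qquad
\tau:=\begin{cases}\sv^{-1/3}&\text{if }d=1;\\ \log(\sv)/(\pi\sv)&\text{if }d=2;\\ (G(0,0)-1)/(2\sv)&\text{if }d\ge3.\end{cases}
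\]
Parts (i) and (ii) say that the critical value of $\eps$ is $(\eta_*+o(1))\tau$.

Here is the heuristic behind this. For $d\ge2$, two particles that start as neighbors spend a mean time of about $\tau$ as neighbors before time $1/\tau$. Each transmission creates two infected neighbors, whose descendants waste attempts on each other. This lowers the growth rate by $2\lambda\tau$. On the other hand, the source of a transmission is known to be a particle, while a typical site holds one only with probability $p$. This raises the growth rate by $(1-p)\lambda\tau$. The net loss is $(1+p)\lambda\tau\approx\eta_*\tau$. In the plane, counting encounters up to time $1/\tau$ rather than time $1$ doubles the logarithm, which explains the factor $2$ relative to~\eqref{eq_LV}.
\smallskip

\textbf{Weights and environment.} In Section~\ref{s_weights} we give each infected particle a weight that depends on the particles around it. The total weight grows at an almost deterministic rate, apart from wasted attempts. The error is bounded by a local function of $\xi$, which we call the penalty. The decoupling inequality shows that the penalty is small on average along every long path of space-time blocks.
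\smallskip

\textbf{Extinction.} In Section~\ref{s_micro_ext} we account for wasted attempts by a sum over pairs of infected particles, and obtain a Lyapunov function inside one block. Section~\ref{s_ext} joins the blocks by a first moment argument.
\smallskip

\textbf{Survival.} In Section~\ref{s_micro_surv} a similar function shows that a well-spread group of infected particles reproduces itself in two neighboring boxes, unless the environment is bad or a supermartingale attached to the block becomes large. A contour argument concludes in Section~\ref{s_surv}.

\subsection{Notation}
We write $|x|$ for the $\ell_\infty$ norm and $B_x(r):=\{y\in\Z^d:|y-x|\le r\}$, also for $x\in\mathbb R^d$. The symbol $\se$ denotes a neighbor of the origin, $\se_1:=(1,0,\dots,0)$, and $\one_\sim$ is the indicator of the set of neighbors of the origin. We let $\partial_\se f(x):=f(x+\se)-f(x)$ and $\triangle:=\sum_\se\partial_\se$. The Bernoulli product measure is $\pi_p$, and $\bar\xi:=\xi-p$. For functions of $\xi$, means and norms $\|\cdot\|_m$ refer to $\pi_p$. For functions on $\Z^d$, norms refer to counting measure.

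\section{Preliminary constructions and tools}\label{s_prelim}

We use the graphical representation of~\cite[Section 2]{HUVV}, made of independent Poisson processes of jump, recovery and transmission marks. Given $\xi_0$ and the marks, $I_t$ is the union of the infected sets started from the single points of $I_0$. We call this \emph{additivity}. Following the jump marks from $(x,0)$ gives a \emph{trajectory} $(X^x_t)$, which is a random walk with generator $\sv\triangle$. The process $(\xi_t)$ is reversible under $\pi_p$.

\subsection{Random walk notation and estimates}
Let $\mathsf p(x,y,t)$ be the transition function generated by $\triangle$. We use the standard bounds
\begin{equation}\label{eq_heat}
\begin{gathered}
\mathsf p(x,y,t)\le C\min\{t^{-d/2},|x-y|^{-d}\},\\
\mathsf p(x,y,t)\ge ct^{-d/2}\quad\text{if }t\ge1\vee|x-y|^2.
\end{gathered}
\end{equation}
Liggett's comparison inequality~\cite[Proposition VIII.1.7]{Lig} implies that, for finite $A\subset\Z^d$ and bounded $h\ge0$,
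\begin{equation}\label{eq_liggett}
\E\prod_{x\in A}h(X_t^x)\le\prod_{x\in A}\E\, h(X^x_t).
\end{equation}
Apply this to the indicators of boxes of radius $2r$ centered on $r\Z^d$, and sum over the boxes. For $x\ne y$ and $r\ge1$ we get
\begin{equation}\label{eq_pair}
\PP(|X_t^y-X_t^x|\le r)\le Cr^d(\sv t)^{-d/2}.
\end{equation}

The difference $X^y_t-X^x_t$ is a symmetric Markov chain on $\Z^d\setminus\{0\}$. On even functions its generator is $\sv\cA$, where $\cA k(z):=2\sum_{z'\sim z,\,z'\ne0}(k(z')-k(z))$. For $0<\varrho\le\sv$ let
\[
h_\varrho(z):=\int_0^\infty e^{-\varrho t}\,\PP(X^z_t\sim X^0_t)\,dt,\qquad\text{so that}\quad \sv\cA h_\varrho=\varrho h_\varrho-\one_\sim .
\]
The function $h_\varrho$ is even, is maximal at the neighbors of $0$, and has sum $2d/\varrho$. By its equation, the ratio of its values at adjacent sites is bounded by a constant depending on $d$. Let $G_\varrho(z):=\int_0^\infty e^{-\varrho t}\mathsf p(0,z,2\sv t)\,dt$. From $(\varrho-2\sv\triangle)G_\varrho=\one_{\{0\}}$ we obtain
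\[
(\varrho-\sv\cA)G_\varrho=2\sv\,(G_\varrho(0)-G_\varrho(\se))\one_\sim=\frac{1-\varrho G_\varrho(0)}{2d}\one_\sim.
\]
Hence $h_\varrho=2d\,G_\varrho/(1-\varrho G_\varrho(0))$. In particular $h_\varrho\ge G_\varrho$ and, as $\sv/\varrho\to\infty$,
\begin{equation}\label{eq_h}
h_\varrho(\se)=(1+o(1))\cdot\begin{cases}(2\sv\varrho)^{-1/2}&\text{if }d=1;\\ \log(\sv/\varrho)/(2\pi\sv)&\text{if }d=2;\\ (G(0,0)-1)/(2\sv)&\text{if }d\ge3.\end{cases}
\end{equation}

We also need a compactly supported kernel. Let $\mathsf a$ be the potential kernel, normalized by $\triangle\mathsf a=\one_{\{0\}}$ and $\mathsf a(0)=0$. For $d=1$ it is $|z|/2$. By~\cite[Theorems 4.3.1 and 4.4.4]{LL}, it is $\frac1{2\pi}\log|z|_2+c+O(|z|^{-2})$ for $d=2$, and $\frac{G(0,0)}{2d}-c|z|_2^{2-d}+O(|z|^{-d})$ for $d\ge3$. So its first and second differences are $O(|z|^{1-d})$ and $O(|z|^{-d})$. Fix a smooth even $\chi$ with $\chi(u)=1$ for $|u|\le\frac14$ and $\chi(u)=0$ for $|u|\ge\frac12$. For large $r$ set
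\[
g_r(z):=\frac d\sv\,\chi(z/r)\big(\mathsf a(\lfloor r\rfloor\se_1)-\mathsf a(z)\big).
\]
Since $\cA\mathsf a=\frac1d\one_\sim$ and $\mathsf a$ is harmonic off $0$, the product rule gives
\begin{equation}\label{eq_g}
\begin{gathered}
\sv\cA g_r=-\one_\sim+\nu_r,\qquad |\nu_r|\le Cr^{-d},\qquad|\partial_\se\nu_r|\le Cr^{-d-1},\\
|\partial_\se g_r(z)|\le C\sv^{-1}(1+|z|)^{1-d},\qquad|\partial_\se\partial_{\se'}g_r(z)|\le C\sv^{-1}(1+|z|)^{-d},
\end{gathered}
\end{equation}
where $\nu_r$ is supported in $\{r/5\le|z|\le 2r/3\}$.

\subsection{The interchange process}
The following two lemmas are proved in Appendix~\ref{a_dec}. For distinct space-time points $a=(x,s)$ and $b=(y,t)$, let $P(a,b):=\mathsf p(x,y,\sv|t-s|)$. Let $P(a,a):=0$.

\begin{lemma}[Decoupling]\label{lem_dec}
Let $p\in(0,1)$, $\xi_0\sim\pi_p$ and $\kappa_*:=p(1-p)/25$. Let $n>0$, and let $\Sigma\subset\Z^d\times[0,\infty)$ be a finite set with
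\[
\max_{a\in\Sigma}\sum_{b\in\Sigma}P(a,b)\le\kappa_*,\qquad|\Sigma|\max_{a,b\in\Sigma}P(a,b)\le n\kappa_*.
\]
Then every $f:\{0,1\}^\Sigma\to\mathbb R$ satisfies $\E f\big((\xi_t(x))_{(x,t)\in\Sigma}\big)\le2^{n/2}\|f\|_2$, where the norm refers to independent Bernoulli$(p)$ variables.
\end{lemma}

\begin{definition}
A finite set $J\subset\Z^{d+1}$ is \emph{$\kappa$-sparse} if $\sum_{j'\in J\setminus\{j\}}|j-j'|^{-1/2}\le\kappa$ for all $j\in J$. A random set $\mathcal B\subseteq\Z^{d+1}$ is \emph{$(\kappa,\alpha)$-rare} if $\PP(J\subseteq\mathcal B)\le\alpha^{|J|}$ for all $\kappa$-sparse $J$. A \emph{path of length $m$} is a set $\{j_0,\dots,j_m\}\subset\Z^{d+1}$ with $j_0=0$ and $|j_i-j_{i-1}|\le1$ for all $i$.
\end{definition}

\begin{lemma}[Rare sets along paths]\label{lem_paths}
There is a constant $C_d$ with the following property. Let $\kappa,\vartheta\in(0,\frac12]$, and let $\mathcal B$ be $(\kappa,\alpha)$-rare with $\alpha\le(\kappa\vartheta)^{C_d}$. Then the probability that, for some $m\ge m_0$, some path of length $m$ contains more than $\vartheta m$ points of $\mathcal B$ tends to $0$ as $m_0\to\infty$. The rate depends only on $d,\kappa,\vartheta$.
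\end{lemma}

A second source of rare sets is the following observation. Let $Z^j$, $j\in J$, be non-negative supermartingales of finite variation, all started at $\alpha$, no two of which jump at the same time. By integration by parts their product is a supermartingale. Stopping each one when it reaches $1$, we get
\begin{equation}\label{eq_product}
\PP\big(\forall j\in J\ \exists t:\ Z_t^j\ge1\big)\le\alpha^{|J|}.
\end{equation}

\subsection{The interchange-and-contact process}
For an edge $b$, let $x\mapsto x^b$ be the transposition of its endpoints, and let $\xi^b(x):=\xi(x^b)$. For a function $f$ of $\xi$ and of one or two sites, let $\nabla_bf$ be the change in $f$ when the transposition is applied to all its arguments. Thus $\nabla_bf(\xi,x)=f(\xi^b,x^b)-f(\xi,x)$. Set
\[
\cS:=\sv\sum_b\nabla_b,\quad\cK:=\lambda\sum_{b=\{y,z\}}\xi(y)\xi(z)\nabla_b,\quad\cD:=\cS+\cK,\quad\Gamma(f):=\frac\sv2\sum_b(\nabla_bf)^2.
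\]
Only edges touching the site arguments of $f$ contribute to $\cK f$. Hence
\begin{equation}\label{eq_grad}
|\nabla_bf|\le\sqrt{2\Gamma(f)/\sv},\qquad|\cK f|\le C\lambda\sqrt{\Gamma(f)/\sv}.
\end{equation}
We usually omit the argument $\xi$. Let $n(x)$ be the number of infected neighbors of $x$, and let
\[
V(x):=\lambda\sum_{y\sim x}\bar\xi(y),\qquad\text{so that}\quad\lambda\sum_{y\sim x}\xi(y)=1+\eps+V(x).
\]
Let $\cL$ be the generator of $(\xi_t,I_t)$. For finite $I$, adding up swaps, recoveries and transmissions gives
\begin{equation}\label{eq_one}
\cL\sum_{x\in I}f(x)=\sum_{x\in I}\big(\cD+\eps+V(x)-\lambda n(x)\big)f(x).
\end{equation}
For symmetric $f(x,y)$, with sums over ordered pairs,
\begin{equation}\label{eq_two}
\begin{split}
\cL\sum_{x\ne y\in I}f(x,y)={}&\sum_{x\ne y\in I}\big(\cD+2\eps+V(x)+V(y)\big)f(x,y)\\
&-2\lambda\sum_{x\ne y\in I}\big(n(x)+\one_{\{x\sim y\}}\big)f(x,y)+2\lambda\sum_{x\in I}\sum_{z\sim x}\xi(z)f(x,z).
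\end{split}
\end{equation}
To check~\eqref{eq_two}, note that a transmission from $x$ to $z$ adds $2\sum_{y\in I}f(z,y)$. Sum over all occupied $z\ne y$, and then subtract the terms with $z\in I$. The terms with $y=x$ give the last sum.

\section{Weights for infected particles}\label{s_weights}

\subsection{Scales}
Given $K>0$, let
\[
T:=K/\tau,\qquad L:=\sqrt{\sv T},\qquad\Lambda:=\log^{100}\sv,\qquad\ell:=L/\Lambda.
\]
We work in one of three regimes, always with $|\eps|T$ bounded:
\begin{enumerate}
\item[(A)] $d\ge2$, $p$ and $K$ are fixed, and $\sv\to\infty$;
\item[(B)] $d=1$, $p$ is fixed, first $\sv\to\infty$ and then $K\to0$;
\item[(C)] $d=1$, $K$ is fixed, first $\sv\to\infty$ and then $p\to1$ (with $p=1$ allowed).
\end{enumerate}
From now on, every statement is asserted for parameters sufficiently far along the limit, and $o(\cdot)$ refers to this limit. Constants $c,C$ may depend on everything that is held fixed, but not on the quantities sent to a limit. Since $\sv\to\infty$ first, any positive power of $\log\sv$ absorbs any function of $p$ and $K$. In all regimes $T\le CL\le C\sv$. Set
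\[
\delta:=\begin{cases}1&\text{if }d=1;\\ \log^{-1/3}\sv&\text{if }d\ge2,\end{cases}\qquad
\beta:=\log^{-1/3}\sv+\one_{\{d=1\}}K^{3/4}(1-p)^{1/4},
\]
and note that $\beta=o(1)$.

\subsection{Correctors and the penalty}
Let $g:=g_L-g_\ell$. This function is constant on $B_0(\ell/4)$. Define
\[
\Phi_1(x):=\lambda\sum_{z\ne0}g_\ell(z)\bar\xi(x+z),\qquad\Phi_2(x):=\lambda\sum_zg(z)\bar\xi(x+z),
\]
and abbreviate $\Gamma_x:=\Gamma(\Phi_1)(x)$. By~\eqref{eq_g},
\begin{equation}\label{eq_poisson}
\cS(\Phi_1+\Phi_2)(x)=-V(x)+\lambda\sum_z\nu_L(z)\bar\xi(x+z).
\end{equation}
On functions of the configuration seen from $x$, the operator $\cS$ is self-adjoint in $L^2(\pi_p)$. Therefore
\[
\gamma:=\E\,\Gamma_x=-\E[\Phi_1\cS\Phi_1]=\lambda^2p(1-p)\big(2d\,g_\ell(\se)+O(\ell^{2-d}/\sv)\big),
\]
which gives
\begin{equation}\label{eq_gamma}
\gamma=\Big(\frac{1-p}{2dp}+o(1)\Big)\tau\quad\text{if }d\ge2,\qquad\quad\gamma\le\frac C{\Lambda T}\quad\text{if }d=1.
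\end{equation}

Let $\mathcal Q$ be the finite family consisting of
\[
\Gamma_x,\qquad\cK\Phi_1,\qquad V/T,\qquad q_\se:=L^{-1}\big(\sv\nabla_{\{x,x+\se\}}\Phi_1+\lambda\bar\xi(x+\se)\big)\quad(\se\sim0).
\]
Setting $\xi(x)=1$, we regard them as polynomials of degree at most $2$ in the variables $\xi(y)$, $y\in B_x(\ell)\setminus\{x\}$. All but the first have mean zero. For $\cK\Phi_1$ this is because the term of direction $\se$ has mean $\lambda\E[(\xi(x-\se)-\xi(x+\se))\Phi_1]$. By~\eqref{eq_grad},
\begin{equation}\label{eq_q}
|q|\le C(\Gamma_x+1/T)\qquad\text{for all }q\in\mathcal Q.
\end{equation}
The next two lemmas are proved in Appendix~\ref{a_est}.

\begin{lemma}\label{lem_regular}
There are translation covariant functions $\Psi_q(\xi,x)$, $q\in\mathcal Q$, which depend only on $\xi$ in $B_x(L)\setminus\{x\}$ and are bounded by a power of $\sv$, such that the following holds at $x$ with $\pi_p$-probability at least $1-\exp\{-\log^2\sv\}$:
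\begin{itemize}
\item $|\Phi_1|$, $|\Psi_q|$, $T\Gamma(\Psi_q)$ and $T|\cS\Psi_q+q-\E q|$ are at most $\log^{-4}\sv$, for all $q\in\mathcal Q$;
\item $T\Gamma_x$ and $T\Gamma(\Phi_2)$ are at most $\log^{10}\sv$, and if $d=1$ then $T\Gamma_x\le\log^{-4}\sv$.
\end{itemize}
\end{lemma}

When these inequalities hold we say that $\xi$ is \emph{regular} at $x$. The \emph{penalty} at $x$ is
\[
\begin{split}
\pen(\xi,x):={}&\frac{\Gamma(\Phi_2)}\delta+\sqrt{\frac{\Gamma(\Phi_2)}T}+\Big|\sum_z\nu_L(z)\bar\xi(x+z)\Big|\\
&+\frac{\log^{-1/3}\sv}T+e^{\log^{3/2}\sv}\,\one\{\xi\text{ is not regular at }x\}.
\end{split}
\]
The last term exceeds every power of $\sv$ at irregular points. So any error of polynomial size at such a point is $O(\pen)$.

Fix an integer $R\ge10$. A \emph{block} is a point $j=(z,n)\in\Z^d\times\{0,1,\dots\}$. We attach to it the boxes $\sB_j:=B_{Lz}(RL)$ and $\sB_j^-:=B_{Lz}(RL/2)$, and the quantities
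\begin{gather*}
\pen_j(\xi):=\max_{x\in\sB_j}\pen(\xi,x),\qquad u_j(\xi):=\max_{x\in\sB_j}|\Phi_2(\xi,x)|,\\
Y_j:=\int_{nT}^{(n+2)T}\pen_j(\xi_t)\,dt,\qquad W_j:=\max_{nT\le t\le(n+2)T}u_j(\xi_t).
\end{gather*}

\begin{lemma}\label{lem_moments}
For each fixed $m$, we have $\|T\pen_j\|_m+\|u_j\|_m\le C_m\beta$.
\end{lemma}

\subsection{The environment along paths}
\begin{proposition}\label{prop_env}
Fix $\omega,\vartheta>0$ and let $\xi_0\sim\pi_p$. Almost surely, for all large $m$ and all paths of length $m$, the sum of $Y_j+\one\{W_j>\omega\}$ over the blocks of the path is at most $\vartheta m$.
\end{proposition}

\begin{proof}
For $p=1$ we have $W_j=0$ and $Y_j=o(1)$, so assume $p<1$. Let $\kappa:=cp(1-p)$ with $c$ small. Let $J$ be a $\kappa$-sparse set of blocks. For each $j=(z,n)\in J$ take a time $t_j\in[nT,(n+2)T]$, and let $\Sigma$ be the union of the sets $B_{Lz}((R+2)L)\times\{t_j\}$. The kernel $P$ vanishes between points attached to the same block. By~\eqref{eq_heat}, it is at most $CL^{-d}|j-j'|^{-1/2}$ between points attached to $j\ne j'$. So Lemma~\ref{lem_dec} applies with $n=|J|$: for functions $f_j$ of the configuration in these boxes,
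\[
\E\prod_{j\in J}f_j(\xi_{t_j})\le\prod_{j\in J}\sqrt2\,\|f_j\|_2.
\]
Combine this with Lemma~\ref{lem_moments}, Markov's inequality, and Jensen's inequality for the time integrals. For every fixed $r$ and all $i\ge0$, we find that the set $\{j:Y_j>2^i\sqrt\beta\}$ is $(\kappa,C_r(2^{-i}\sqrt\beta)^r)$-rare. Likewise $\{j:u_j(\xi_{nT})>\omega/2\}$ is $(\kappa,C_r\beta^{r/2})$-rare.

We turn to the maximum over time. Let $d_b(\xi):=(u_j(\xi)-u_j(\xi^b))_+$. Comparing with $\Phi_2$ at a site where the maximum $u_j(\xi)$ is attained, we see that $d_b\le C/\sv$ and $\sv\sum_bd_b^2\le2\pen_j$. Let $M_t$ be the total size of the downward jumps of $u_j(\xi_\cdot)$ in $[nT,t]$, minus $\int_{nT}^t\sv\sum_bd_b(\xi_s)\,ds$. This is a martingale. Let $\hat M$ be the same martingale for the process run backwards from time $(n+2)T$. Upward jumps are downward jumps of the reversed process, and the two compensators cancel on any interval. Hence
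\[
W_j\le u_j(\xi_{nT})+\sup|M|+2\sup|\hat M|.
\]
With $s:=\beta^{-1/4}$, the process $\cosh(sM_t)\exp\{-2s^2\int_{nT}^t\pen_j\}$ is a supermartingale, because $e^x-1-x\le x^2$ for $|x|\le1$. For distinct blocks of $J$ these supermartingales have no common jumps. By~\eqref{eq_product}, the set of blocks with $\sup|M|>\omega/6$ and $Y_j\le\sqrt\beta$ is $(\kappa,Ce^{-s\omega/6})$-rare, hence $(\kappa,C_r\beta^{r/2})$-rare. By reversibility the same holds for $\hat M$.

Take $r=10C_d$. In all three regimes $\beta^4\le C\kappa$. So Lemma~\ref{lem_paths} shows that, almost surely, each path of large length $m$ has at most $C2^{-10i}\beta m$ blocks with $Y_j>2^i\sqrt\beta$, and at most $C\beta m$ blocks with $W_j>\omega$. Only finitely many $i$ matter, since $Y_j$ is bounded for given parameters. Summing over $i$ bounds the sum in the statement by $C\sqrt\beta\,m\le\vartheta m$.
\end{proof}

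\subsection{Drift estimates}
Fix a positive $C^3$ function $\bar\phi$ on $[0,2]\times\mathbb R^d$. Given a time $t_0$ and a site $x_0\in\sB_j$, let $\phi(t,x):=\bar\phi((t-t_0)/T,(x-x_0)/L)$. Let $\mu(t,x)$ be the value of $(\partial_s\bar\phi+\Delta\bar\phi)/\bar\phi$ at the same point, where $s$ is the first variable and $\Delta$ is the Laplacian of $\mathbb R^d$. In the next two lemmas, $x$ and $y$ are occupied sites of $\sB_j$.

\begin{lemma}[One particle]\label{lem_one}
Let $0\le a\le C/T$. There are functions $H^\pm(t,\xi,x)$, depending only on $\xi$ in $B_x(L)$, such that $|H^\pm-\Phi_2|\le1/\log\sv$ and the weights $w^\pm:=\phi e^{H^\pm}$ satisfy
\begin{equation}\label{eq_drift}
\pm\Big[\frac{(\partial_t+\cD+(1-a)V)w^\pm}{w^\pm}-\frac\mu T-\gamma\Big]\le-\delta\Gamma_x+C\pen.
\end{equation}
At regular points, $\Gamma(H^\pm-\Phi_1)\le C\pen$ and $|\nabla_bH^\pm|\le\sv^{-1/2}$ for all $b$.
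\end{lemma}

\begin{proof}
Let $\varphi:=\log\phi$ and
\[
\Psi:=(1\pm2\delta)\Psi_{\Gamma_x}+\Psi_{\cK\Phi_1}-aT\,\Psi_{V/T}+\sum_\se(L\partial_\se\varphi)\Psi_{q_\se}.
\]
Set $H^\pm:=\Phi_2+\mathrm{cl}(\Phi_1+\Psi)$. Here $\mathrm{cl}$ is smooth, $1$-Lipschitz, bounded by $1/\log\sv$, and equal to the identity on $[-\frac1{2\log\sv},\frac1{2\log\sv}]$.

By~\eqref{eq_g}, we always have $|\nabla_b\Phi_2|\le CL/\sv\le C$. So all terms of~\eqref{eq_drift} other than $\pen$ are bounded by a power of $\sv$, and~\eqref{eq_drift} holds at irregular points.

Now let $\xi$ be regular at $x$. The coefficients $L\partial_\se\varphi$ are bounded. Their time derivatives, first differences and second differences are $O(1/T)$, $O(1/L)$ and $O(1/L^2)$, respectively. The product rule then gives $T\Gamma(\Psi)\le C\log^{-4}\sv$ and
\begin{equation}\label{eq_Psi}
(\partial_t+\cS)\Psi=\gamma-(1\pm2\delta)\Gamma_x-\cK\Phi_1+aV-\sum_\se(L\partial_\se\varphi)q_\se+O(\pen),
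\end{equation}
where we used $\delta\gamma=O(\pen)$. By~\eqref{eq_grad}, the increments of $\varphi,\Phi_1,\Phi_2,\Psi$ under a swap are $o(\sv^{-1/2})$. Thus $\mathrm{cl}$ acts as the identity before and after any swap, and the last sentence of the lemma follows. Taylor expansion gives
\[
\frac{(\partial_t+\cD)w^\pm}{w^\pm}=(\partial_t+\cD)\log w^\pm+\Gamma(\log w^\pm)+O(\pen).
\]
For the terms on the right, we have~\eqref{eq_poisson}, \eqref{eq_Psi} and
\begin{gather*}
(\partial_t+\cD)\varphi+\Gamma(\varphi)=\frac\mu T+\lambda\sum_\se\bar\xi(x+\se)\partial_\se\varphi+O(\pen),\qquad\cK(\Phi_2+\Psi)=O(\pen),\\
\Big|\Gamma(\log w^\pm)-\Gamma(\varphi)-\Gamma_x-\sv\sum_\se\partial_\se\varphi\,\nabla_{\{x,x+\se\}}\Phi_1\Big|\le\delta\Gamma_x+C\pen.
\end{gather*}
The last line follows from $\Gamma(\varphi)\le C/T$ and the Cauchy--Schwarz inequality, applied to the cross terms that involve $\Phi_2+\Psi$. Adding everything up, the terms containing $\partial_\se\varphi$ cancel by the definition of $q_\se$, and~\eqref{eq_drift} follows.
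\end{proof}

\begin{lemma}[Two particles]\label{lem_two}
Fix $\theta\in[\frac12,2]\setminus\{1\}$. Let $k$ be a positive even function on $\Z^d\setminus\{0\}$ whose ratios at adjacent sites are at most $C$. Let $U:=H^\pm+\frac12\log\phi$ and $f(x,y):=e^{U(x)+U(y)}k(y-x)^\theta$. If $\xi$ is regular at $x$ and $y$, then
\[
\operatorname{sgn}(1-\theta)\Big[\frac{(\partial_t+\cD+2\eps+V(x)+V(y))f}f-\theta\,\frac{\sv\cA k}k\Big]\le-c\,\Gamma(\log k)+E_x+E_y+C\pen_j,
\]
where $E_x:=C(\Gamma_x+1/T)$. If $d=1$ and $\phi\equiv1$, we may take $E_x:=|\eps|+2\lambda a$ instead.
\end{lemma}

\begin{proof}
For $|u|\le1$ and $|s|\le C$ we have
\begin{equation}\label{eq_young}
\operatorname{sgn}(1-\theta)\big[e^{u+\theta s}-1-u-\theta(e^s-1)\big]\le Cu^2-cs^2.
\end{equation}
Indeed, for $u=0$ this is the strict concavity or convexity of $r\mapsto r^\theta$, and the remaining terms are $O(u^2+|us|)$.

Let $c_b$ be the coefficient of $\nabla_b$ in $\cD$. We may take $c_b=\sv$ unless $b$ touches $x$ or $y$. Apply~\eqref{eq_young} with $s=\nabla_b\log k$ and $u=\nabla_b(U(x)+U(y))+\log(c_b/\sv)$, multiply by $\sv$, and sum over $b$. This bounds the left side in the lemma by
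\[
-c\,\Gamma(\log k)+\sum_{z\in\{x,y\}}\Big(|\eps|+|(\partial_t+\cS)U(z)+V(z)|+C\Gamma(U)(z)+C/\sv\Big).
\]
The claim now follows from~\eqref{eq_poisson}, \eqref{eq_q} and~\eqref{eq_Psi}. If $d=1$ and $\phi\equiv1$, then $(\partial_t+\cS)U+V=aV+O(\pen)$ and $\Gamma(U)+1/\sv=O(\pen)$, which gives the second choice of $E_x$.
\end{proof}

In what follows, the infection \emph{restricted to $\sB_j^-$} is the process in which an infection is erased as soon as it appears outside $\sB_j^-$.

\section{Lack of microscopic propagation below the threshold}\label{s_micro_ext}

We consider the following values of $\eps$:
\begin{equation}\label{eq_sub}
\text{(A) }\ \eps=\eta\tau\text{ with }\eta<\eta_*;\qquad\text{(B) }\ \eps=-7/T;\qquad\text{(C) }\ \eps=c_0\tau.
\end{equation}
Here $c_0>0$ is an absolute constant, chosen in the next proof.

\begin{proposition}\label{prop_ext}
Assume~\eqref{eq_sub}, with $K$ large enough in cases \textup{(A)} and \textup{(C)}. There is $\omega\in(0,\frac12\log2]$ such that the following holds for each fixed $R$. Let $j=(z,n)$, and run the infection restricted to $\sB_j^-$ from one infected particle at a time $s\in[nT,(n+1)T]$. Then, whatever the environment up to time $s$,
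\[
\E\Big[|I_{(n+2)T}|\cdot\one\{W_j\le\omega\}\cdot\exp\Big\{-C\int_s^{(n+2)T}\pen_j(\xi_t)\,dt\Big\}\Big]\le12e^{-6}.
\]
\end{proposition}

\begin{proof}
We use the weight $w:=w^+$ with $\phi\equiv1$, and let $F_1:=\sum_{x\in I}w(x)$. We will choose $\theta\in(1,2]$ and set $\omega:=\frac12\log\theta$. All processes are stopped when $u_j$ exceeds $\omega$. Until then, $\theta^{-1}\le w\le\theta$ on $\sB_j$.

In case (B), take $\theta=2$ and $a=0$. Then~\eqref{eq_one} and~\eqref{eq_drift} give $\cL F_1\le(-6/T+C\pen_j)F_1$, and the claim follows. We now treat (A) and (C). In this proof, $C_*$ denotes constants that depend only on $d$ and on an upper bound for $\lambda$.
\smallskip

\textbf{Choice of constants.} Given $\theta$ and $\varrho$, let
\begin{gather*}
k_0:=h_\varrho(\se),\qquad\sk:=k_0(h_\varrho/k_0)^\theta\le k_0,\qquad a:=2\lambda k_0\theta^{-4},\qquad B:=\frac{2\lambda^2}{1-\theta^{-1}},\\
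r:=\eps+\gamma-a(1+\eps)+C_*Bk_0^2/\varrho.
\end{gather*}
In case (A), take $\varrho:=\Lambda/T$. By~\eqref{eq_h}, $k_0=(1+o(1))\tau$. With~\eqref{eq_gamma}, this gives
\[
r=\Big(\eta+\frac{1-p-2\theta^{-4}}{2dp}+o(1)\Big)\tau.
\]
Fix $\theta$ so close to $1$ that the limit of the bracket is negative.

In case (C), take $\theta=2$ and $\varrho:=\varrho_0\tau$, where $\varrho_0$ is a large absolute constant. Then $k_0=(1+o(1))(2\varrho_0)^{-1/2}\tau$, so $k_0/\varrho$ is as small as we wish. Let $c_0:=(2\varrho_0)^{-1/2}/100$. Since $\frac12\le\lambda\le1$, we get $r\le-k_0/50$.

In both cases, taking $K$ large ensures that $r\le-6/T$ and $\varrho/4\ge6/T$. Moreover, at regular points $\Gamma_x=o(\varrho)$, and both $E_x$ and $|\eps|+\gamma+|aV|$ are at most $\varrho/32$. In case (C) we use the second choice of $E_x$ in Lemma~\ref{lem_two}.
\smallskip

\textbf{The Lyapunov function.} Let
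\[
F_2:=\sum_{x\ne y\in I}w(x)w(y)\sk(y-x),\qquad F:=F_1-\lambda\theta^{-3}F_2+Bk_0^2F_1^3.
\]
Since $F_2\le k_0F_1^2$ and $B\ge\lambda^2$,
\begin{equation}\label{eq_F}
\tfrac12(F_1+Bk_0^2F_1^3)\le F\le F_1+Bk_0^2F_1^3.
\end{equation}
Adding a particle $x$ to $I$ raises $F$ by at least $w(x)(1-2\lambda k_0F_1+3Bk_0^2F_1^2)\ge0$. So erasing infections only lowers $F$, and we may bound its drift using $\cL$.

To keep $F_1$ small, we divide the infection into \emph{families}. Initially there is one family. Each family evolves as a restricted infection, using the common graphical representation. At each ring of an independent Poisson clock of rate $\varrho/2$, every family is replaced by its singletons. Families may overlap, and by additivity their union is $I_t$. We claim that the drift of the sum of $F$ over all families is at most $-6/T+C\pen_j$ times this sum.

It suffices to consider one family. If $\xi$ is irregular somewhere in $\sB_j$, then by~\eqref{eq_F} the drift is at most a power of $\sv$ times $F$, and the claim holds. Assume that $\xi$ is regular on $\sB_j$, and let $\mathcal C:=\sum_{x\in I}n(x)w(x)$. By~\eqref{eq_one} and Lemma~\ref{lem_one},
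\[
\cL F_1\le(\eps+\gamma+C\pen_j)F_1+a\sum_{x\in I}V(x)w(x)-\lambda\mathcal C.
\]
By~\eqref{eq_two}, Lemma~\ref{lem_two} and the equation $\sv\cA h_\varrho=\varrho h_\varrho-\one_\sim$,
\[
\cL F_2\ge-\theta^2\mathcal C+\Big(\frac\varrho2-C\pen_j\Big)F_2-4\lambda k_0F_1\mathcal C+\frac{2k_0}\theta\sum_{x\in I}(1+\eps+V(x))w(x).
\]
Next, consider $\cL(F_1^3)-3F_1^2\cL F_1$. Recoveries and transmissions contribute at most $C_*F_1^2$ to it. Swaps contribute at most $CF_1^3\max_{x\in I}\Gamma(H^+)(x)$. Therefore
\[
\cL(F_1^3)\le\Big(\frac\varrho8+C\pen_j\Big)F_1^3+C_*F_1^2-3\lambda F_1^2\mathcal C.
\]
Finally, splitting contributes at most $\frac\varrho2(\lambda\theta^{-3}F_2-Bk_0^2F_1^3+4Bk_0^2F_1)$ to the drift.

Combine these four bounds. The terms with $V$ cancel, and so do the terms with $\varrho F_2$. The coefficient of $\lambda\mathcal C$ is at most
\[
-(1-\theta^{-1})+4\lambda k_0F_1-3Bk_0^2F_1^2,
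\]
which is negative by the choice of $B$. Using $C_*F_1^2\le\frac\varrho8F_1^3+\frac{2C_*^2}\varrho F_1$, the drift is at most
\[
rF_1-\frac\varrho4Bk_0^2F_1^3+C\pen_jF\le(-6/T+C\pen_j)F.
\]
This proves the claim. Initially $F\le3$. Before stopping, each family has at most $4F$ members. Since $(n+2)T-s\ge T$, the proposition follows by optional stopping.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}: extinction}\label{s_ext}

We show that the infection dies out under the assumptions of Proposition~\ref{prop_ext}. This gives all the lower bounds on $\lambda_c$ in Theorem~\ref{thm_main}. Indeed, in case (B) we have $\eps=-(7/K)\sv^{-1/3}$ for a small fixed $K$. We may take $\xi_0\sim\pi_p$ and infect the origin if it is occupied, since this only multiplies the survival probability by $p$.

Assign to an occupied point $(x,s)$ the block $j=(z,n)$ with $x\in Lz+[0,L)^d$ and $s\in[nT,(n+1)T)$. Run the infection restricted to $\sB_j^-$ from $(x,s)$ until time $(n+2)T$. The \emph{exits} of $(x,s)$ are of two kinds. \emph{Side exits} are the points $(y,t)$ at which an infection is erased. \emph{Top exits} are the infected points at time $(n+2)T$. Give the exit $(y,t)$ the mass
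\[
\exp\Big\{\Phi_2(\xi_t,y)-\Phi_2(\xi_s,x)-C_2\int_s^t\pen_j(\xi_{t'})\,dt'-R\cdot\one\{\text{top exit},\ W_j>\omega\}\Big\}.
\]

\begin{lemma}\label{lem_exits}
If $R$ and then $C_2$ are chosen large enough, the expected total mass of the exits, given the past up to time $s$, is at most $e^{-1}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop_ext}, top exits with $W_j\le\omega$ contribute at most $24e^{-6}<0.1$. For the other exits, fix a constant $C_1\ge1+T(|\eps|+\gamma)$, which does not depend on $R$. Use $w^+$ with $a=0$ and
\[
\phi(t,y):=e^{-C_1(t-s)/T}\sum_{i=1}^d\cosh\big((y_i-x_i)/L\big),
\]
so that $\mu=1-C_1$. Sum $w^+\exp\{-C_2\int_s^t\pen_j\}$ over the infected particles, freezing the term of each erased infection at the moment it is erased. By~\eqref{eq_one} and~\eqref{eq_drift}, this sum is a supermartingale. It starts below $2d\,e^{\Phi_2(\xi_s,x)}$. We have $\phi\ge e^{-2C_1}$ at top exits, and $\phi\ge\frac12e^{-2C_1+R/2-1}$ at side exits. So the remaining exits contribute at most $30d\,e^{2C_1-R/2}$, which is below $0.1$ for large $R$.
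\end{proof}

A \emph{chain of length $m$} is a sequence of $m+1$ points that starts at $(0,0)$, in which each point is an exit of the previous one. Its mass is the product of the masses of its $m$ steps. If the infection is alive at time $2mT$, then following an infection path produces a chain of length $m$.

By Lemma~\ref{lem_exits} and the strong Markov property, the total mass of the chains of length $m$ has mean at most $e^{-m}$. Almost surely, it is therefore below $e^{-3m/4}$ for all large $m$.

On the other hand, the blocks of a chain of length $m$ lie on a path of length $Rm$. The steps assigned to a given block occupy disjoint time intervals, and at most one of them ends in a top exit. The terms with $\Phi_2$ telescope, and $\Phi_2$ is bounded for given parameters. Apply Proposition~\ref{prop_env} with $\vartheta=1/(2R(C_2+R))$. Almost surely, every chain of large length $m$ has mass at least $c'e^{-m/2}$, where $c'>0$ does not depend on $m$. Hence there are no chains of large length, and the infection dies out.\qed

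\section{Microscopic propagation above the threshold}\label{s_micro_surv}

From now on $R=10$, and $A$ is a large constant depending only on $d$, fixed below. We consider
\begin{equation}\label{eq_super}
\text{(A) }\ \eps=\eta\tau\text{ with }\eta>\eta_*;\qquad\quad\text{(B) }\ \eps=2A/T.
\end{equation}

\subsection{The pair kernel}
For $\theta\in[\frac12,1)$, we now let
\begin{gather*}
\varrho:=\Lambda/T,\qquad D:=h_{1/T}-h_\varrho\ge0,\qquad k:=h_\varrho+2D,\\
k_0:=k(\se),\qquad\sk:=k_0(k/k_0)^\theta,\qquad a:=2\lambda k_0\theta^{-3}.
\end{gather*}
Since $h_{1/T}\le k\le2h_{1/T}$, the function $k$ has bounded ratios at adjacent sites, and $k/2\le\sk\le2k_0\le C/T$. Also,
\begin{equation}\label{eq_k}
\sv\cA k\le-\one_\sim-\varrho h_\varrho+2k/T.
\end{equation}
By~\eqref{eq_pair},
\[
T\|D\|_\infty\le CT\int_0^\infty\min\{\varrho t,e^{-t/T}\}\min\{1,(\sv t)^{-d/2}\}\,dt\le\begin{cases}C\log\Lambda/\log\sv&\text{in (A)};\\ CK^{3/2}&\text{in (B)}.\end{cases}
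\]
As $\theta\ge\frac12$, it follows that
\begin{equation}\label{eq_D}
\sk D/k\le k_0^{1-\theta}D^\theta=o(\delta/T).
\end{equation}
By~\eqref{eq_h}, we have $k_0=(1+o(1))\tau$ in case (A), and $k_0=o(1/T)$ in case (B). In case (A), fix $\theta$ close to $1$ and then $K$ large. In case (B), take $\theta=\frac12$. By~\eqref{eq_gamma} and~\eqref{eq_super}, these choices ensure that
\begin{equation}\label{eq_margin}
\eps+\gamma-a(1+\eps)\ge A/T.
\end{equation}

\begin{definition}
A finite set $I$ is \emph{spread} if $\lambda\sum_{y\in I\setminus\{x\}}\sk(y-x)\le\frac1{64}$ for all $x\in I$.
\end{definition}

Every finite set $I$ contains a spread subset of size at least
\begin{equation}\label{eq_spread}
|I|-32\lambda\sum_{x\ne y\in I}\sk(y-x).
\end{equation}
Indeed, deleting a point that violates the definition increases this quantity.

\subsection{Propagation from a deterministic configuration}
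Below, the subscript $0$ in $\sB_0,\pen_0,u_0,Y_0,W_0$ refers to the block at the origin.

\begin{proposition}\label{prop_surv}
For every $\alpha\in(0,1)$ there are $M,\omega>0$ such that the following holds, with $N_0:=\lceil MT\rceil$. Let $\xi_0$ be arbitrary, and let $I_0\subseteq B_0(L)$ be a spread set of $N_0$ particles. There is a non-negative supermartingale $(Z_t)_{t\le T}$ of finite variation, with $Z_0=\alpha$, which jumps only at marks in $\sB_0$ and has the following property. On the event $\{Z_T<1,\ Y_0\le\omega,\ W_0\le\omega\}$, the set $I_T$ contains a spread set of size $N_0$ in each of the boxes $B_{\pm L\se_1}(L)$.
\end{proposition}

\begin{proof}
We may restrict the infection to $\sB_0^-=B_0(5L)$. By symmetry, and since supermartingales can be added, it suffices to treat the box $B_{L\se_1}(L)$ with $Z_0\le\alpha/2$. We will choose an integer $M_1$, then $M$, and finally $\omega$.

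Let $N_1:=M_1N_0$. Stop all processes at the first time when $u_0>\omega$, or $\int_0^t\pen_0>\omega$, or the number of current infections plus the number of erased ones reaches $N_1$. We take $\omega$ so small that $e^{4\omega}\le1/\theta$, and that $C\omega\le1$ for the constants $C$ multiplying $\int\pen_0$ below.
\smallskip

\textbf{Bound on the population.} Take $w^+$ with $\phi\equiv1$ and $a=0$. Let $\tilde F$ be the total weight of current and erased infections, the latter frozen when erased. Fix $C_1\ge T(|\eps|+\gamma)$. By~\eqref{eq_one} and~\eqref{eq_drift},
\[
Z'_t:=\frac{2e^{C_1+1}}{N_1}\,\tilde F_t\,\exp\Big\{-\frac{C_1t}T-C\int_0^t\pen_0\Big\}
\]
is a supermartingale. If the process is stopped because the count reaches $N_1$, then $Z'_T\ge1$. Fix $M_1$ so that $Z'_0\le4e^{C_1+1}/M_1\le\alpha/4$.
\smallskip

\textbf{The test function.} For $s\in[0,1]$ and $u\in\mathbb R^d$, let
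\[
\psi(s,u):=\prod_{i=1}^d\Big(1-\frac{(u-s\se_1)_i^2}{(2-s)^2}\Big)_+^4.
\]
Then $\psi(0,\cdot)\ge c_1:=(3/4)^{4d}$ on $[-1,1]^d$. Also $\partial_s\psi+\Delta\psi\ge-C_0\psi$ with $C_0=C_0(d)$, because in each factor the second derivative is positive and dominant near the edge of the support. Fix $A$ so that $e^{A-C_0}c_1/8\ge130$. For $s\le1$ let
\[
\bar\phi:=e^{-(A-C_0)s}\big(\psi+e^{-A}/M_1\big),
\]
so that $\mu\ge-A$. Take $w:=w^-$ and $U:=H^-+\frac12\log\phi$ for this $\bar\phi$, with $a=2\lambda k_0\theta^{-3}$. Before stopping, $e^{H^-}\in[\theta,\theta^{-1}]$, and $e^{U(x)+U(z)}/w(x)\in[\theta,\theta^{-1}]$ for $z\sim x$. Define
\[
F_1:=\sum_{x\in I}w(x),\qquad F_2:=\sum_{x\ne y\in I}e^{U(x)+U(y)}\sk(y-x),\qquad F:=F_1-\lambda\theta^{-2}F_2+F_\partial,
\]
where $F_\partial$ is the total frozen weight of erased infections. Erasing an infection can only increase $F$, so we may ignore erasures in the lower bounds that follow. Since $I_0$ is spread,
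\begin{equation}\label{eq_start}
F(0)\ge\Big(\frac12-\frac{16}{64}\Big)\sum_{x\in I_0}\phi(0,x)\ge\frac{c_1N_0}4.
\end{equation}

\textbf{Drift of $F$.} Suppose that $\xi$ is regular on $\sB_0$. With kernels evaluated at $y-x$, let
\[
\cG:=\delta\sum_{x\in I}\Gamma_x+\sum_{x\ne y\in I}\sk\Big(\frac{\varrho h_\varrho}k+\Gamma(\log k)\Big),\qquad\cR:=\sum_{x\ne y\in I}\sk\Big(\Gamma_x+\frac1T\Big).
\]
We will repeatedly use $|I|\le CT$ and $\sk\le C/T$. Write $\sk=\sk h_\varrho/k+2\sk D/k$. For the first part we have $\Gamma_x+1/T=o(\varrho)$, and for the second we have~\eqref{eq_D}. Hence
\begin{equation}\label{eq_R}
\cR\le o(1)(\cG+1).
\end{equation}
By~\eqref{eq_one}, \eqref{eq_drift} and~\eqref{eq_margin},
\[
(\partial_t+\cL)F_1\ge\sum_{x\in I}w(x)\big[a(1+\eps+V(x))-\lambda n(x)+\delta\Gamma_x\big]-CT\pen_0.
\]
By~\eqref{eq_two} (dropping its negative term), Lemma~\ref{lem_two} and~\eqref{eq_k},
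\[
\begin{split}
\lambda\theta^{-2}(\partial_t+\cL)F_2\le{}&\sum_{x\in I}w(x)\big[a(1+\eps+V(x))-\lambda n(x)\big]\\
&-c\sum_{x\ne y\in I}\sk\Big(\frac{\varrho h_\varrho}k+\Gamma(\log k)\Big)+C\cR+CT\pen_0.
\end{split}
\]
Subtracting and using~\eqref{eq_R}, we obtain
\begin{equation}\label{eq_Fdrift}
(\partial_t+\cL)F\ge c\,\cG-o(1)-CT\pen_0.
\end{equation}

\textbf{Jumps of $F$.} Still assuming regularity, let $\mathcal V$ be the sum, over all transitions, of the rate times the squared jump of $F$. We claim that
\begin{equation}\label{eq_Fvar}
\mathcal V\le C_*N_1+o(T)(\cG+1)+CT^2\pen_0,
\end{equation}
where $C_*$ depends only on $d$ and $p$.

Recoveries and transmissions change $F_1$ by at most $4$, which gives the term $C_*N_1$. A recovery at $x$, or a transmission from $x$, changes $F_2$ by at most $C(k_0+\sum_{y\in I\setminus\{x\}}\sk)$. This contributes at most $C/T+CT\cR$.

A swap across $b$ changes the term $(x,y)$ of $F_2$ by at most
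\[
C\sk\cdot\big(|\nabla_bU(x)|+|\nabla_bU(y)|+|\nabla_b\log k|\big).
\]
By Cauchy--Schwarz, the first two parts contribute at most $CT\cR+CT^2\pen_0$. For given $b$, the third part vanishes for all but $4N_1$ pairs. So it contributes at most $CN_1\sum\sk^2\,\Gamma(\log k)\le C\cG$.

For the effect of swaps on $F_1$, write $\log w=\log\phi+(H^--\Phi_1)+\Phi_1$. The first two parts contribute at most $CN_1/T$ and $CN_1^2\pen_0$. The third contributes at most $C\sum_x\Gamma_x+C\sum_{x\ne y}\Xi(x,y)$, where
\[
\Xi(x,y):=\sv\sum_b|\nabla_b\Phi_1(x)|\,|\nabla_b\Phi_1(y)|.
\]
Let $z:=y-x$. We check that $\Xi\le\Lambda^{3/4}h_\varrho(z)$. We may assume $|z|\le3\ell$, as otherwise $\Xi=0$. The lower bounds on $h_\varrho$ below come from $h_\varrho\ge G_\varrho$ and~\eqref{eq_heat}.
\begin{itemize}
\item If $d\le2$, regularity gives $\Xi\le2T^{-1}\log^{10}\sv$. On the other hand, $h_\varrho(z)\ge c/\sv$ for $d=2$, and $h_\varrho(z)\ge cK^{3/2}\Lambda^{-1/2}/T$ for $d=1$.
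\item If $d\ge3$, regularity and~\eqref{eq_g} give $|\nabla_b\Phi_1(x)|\le C\sv^{-1}(1+\operatorname{dist}(b,x))^{1-d}\log^5\sv$. So $\Xi\le C\sv^{-1}|z|^{2-d}\log^{10}\sv$, while $h_\varrho(z)\ge c\sv^{-1}|z|^{2-d}$.
\end{itemize}
It follows that $\sum_{x\ne y}\Xi\le2T\Lambda^{-1/4}\cG$. Together with $\sum_x\Gamma_x\le\cG/\delta$ and~\eqref{eq_R}, this proves~\eqref{eq_Fvar}.
\smallskip

\textbf{The supermartingale.} Let $N':=\sqrt{N_0T}$ and
\[
Z''_t:=\frac\alpha4\exp\Big\{-\frac{F(t)-F(0)}{N'}-(C_*M_1+1)\frac tT-C\int_0^t\pen_0\Big\}.
\]
When $\xi$ is regular on $\sB_0$, the jumps of $F$ are $o(T)$. Then~\eqref{eq_Fdrift}, \eqref{eq_Fvar} and the bound $e^{-x}\le1-x+x^2$ for $|x|\le1$ show that $Z''$ has non-positive drift. Otherwise the jumps of $F$ are $O(T)$ and occur at polynomial rate, so the penalty makes the drift negative. Hence $Z:=Z'+Z''$ is a supermartingale, and $Z_0\le\alpha/2$.

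Fix $M$ so that $\frac\alpha4\exp\{c_1\sqrt M/8-C_*M_1-2\}\ge1$. On the event in the statement, no stopping occurs. By~\eqref{eq_start} and $Z''_T<1$, we then have $F(T)\ge c_1N_0/8$. Multiply this by $e^{A-C_0}$, and write $\psi_x:=\psi(1,x/L)\in[0,1]$. The constant $e^{-A}/M_1$ in $\bar\phi$ contributes at most $2N_0$, including the erased infections. Therefore
\[
2\sum_{x\in I_T}\psi_x-\lambda\sum_{x\ne y\in I_T}\sqrt{\psi_x\psi_y}\,\sk(y-x)\ge128N_0.
\]
Keep each $x\in I_T$ independently with probability $\sqrt{\psi_x}/64$. The resulting set lies in $B_{L\se_1}(L)$, and the mean of~\eqref{eq_spread} for this set is at least $N_0$. So $I_T\cap B_{L\se_1}(L)$ contains a spread set of size $N_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}: survival}\label{s_surv}

We show that the infection survives under~\eqref{eq_super}. This gives all the upper bounds on $\lambda_c$ in Theorem~\ref{thm_main}.

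First, a box of radius $L$ in which a fraction at least $p/2$ of the sites is occupied contains a spread set of $N_0$ particles. To see this, keep its particles independently, with the probability that leaves $2N_0$ of them on average. By Jensen's inequality and $\sum_zk(z)\le4dT$, the sum in~\eqref{eq_spread} has mean at most
\[
CN_0^2\,k_0^{1-\theta}(T/L^d)^\theta\le CN_0(T^2/L^d)^\theta=o(N_0).
\]

Consider the oriented lattice of sites $(z,n)\in\Z\times\{0,1,\dots\}$ with $z+n$ even, and identify $(z,n)$ with the block $(z\se_1,n)$. Let $\xi_0\sim\pi_p$. Given $m_0$, infect all particles in the boxes $B_{Lz\se_1}(L)$ with $z\in\{0,-2,\dots,-2m_0\}$.

Call $j=(z,n)$ \emph{active} if $B_{Lz\se_1}(L)$ contains a spread set of $N_0$ infected particles at time $nT$. In that case, choose one such set by a fixed rule, and let $Z^j$ be the supermartingale given by Proposition~\ref{prop_surv} for the block $j$. Extend it by constants outside $[nT,(n+1)T]$. If $j$ is not active, let $Z^j\equiv\alpha$. Call $j$ \emph{closed} if one of the following holds:
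\begin{enumerate}
\item $Z^j_{(n+1)T}\ge1$;
\item $Y_j>\omega$ or $W_j>\omega$;
\item $n=0$, and less than a fraction $p/2$ of $B_{Lz\se_1}(L)$ is occupied at time $0$.
\end{enumerate}
By Proposition~\ref{prop_surv} and additivity, an oriented path of non-closed sites that starts in $\{0,-2,\dots,-2m_0\}\times\{0\}$ consists of active sites.

Suppose that there is no infinite such path. The usual contour argument~\cite[Section 10]{Dur} then gives a contour of some length $m\ge m_0$, which starts next to the origin and is adjacent to at least $cm$ closed sites. Hence some path of length $m'\ge m_0$, in the sense of Section~\ref{s_prelim}, contains at least $c_2m'$ closed sites. Here $c_2>0$ is an absolute constant.

By~\eqref{eq_product}, the sites of type (1) form a $(\frac16,\alpha)$-rare set, whatever the value of $m_0$. So do the sites of type (3), by independence and the law of large numbers. Fix $\alpha$ so small that Lemma~\ref{lem_paths} applies to both sets with $\vartheta=c_2/4$. For type (2), apply Proposition~\ref{prop_env} with $\vartheta=\omega c_2/4$. It follows that the probability that a contour as above exists tends to $0$ as $m_0\to\infty$.

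Thus the infection started from the particles of a large finite box survives with positive probability. By additivity and translation invariance, so does the infection started from a single particle at the origin.\qed

\appendix

\section{Decoupling for the interchange process}\label{a_dec}

\begin{proof}[Proof of Lemma~\ref{lem_dec}]
Let $\sigma^2:=p(1-p)$, and let $\chi_S:=\prod_{(x,t)\in S}\bar\xi_t(x)/\sigma$ for $S\subseteq\Sigma$. These products form an orthonormal basis under the product measure. By Cauchy--Schwarz, it suffices to show that $\sum_S(\E\chi_S)^2\le2^n$. Write $P(a,S):=\sum_{b\in S}P(a,b)$.

For $S'\subseteq S$, let $\mathcal E_+(S')$ be the event that the trajectory through each point of $S'$ meets $S$ at a later time. Define $\mathcal E_-(S')$ in the same way with earlier times. We claim that
\begin{equation}\label{eq_links}
\PP(\mathcal E_\pm(S'))\le\prod_{a\in S'}P(a,S).
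\end{equation}
Start a walker at each point of $S'$. It follows its trajectory, and is removed when it next meets $S$. Walkers present at the same time occupy distinct sites. Let $h(x,t)$ be the probability that the trajectory through $(x,t)$ meets $S$ after time $t$. Consider the product of $h$ over the positions of the present walkers and the starting points of the future ones. By~\eqref{eq_liggett}, this product is a supermartingale along the finitely many times that occur in $S$. It starts at $\prod_{a\in S'}h(a)\le\prod_{a\in S'}P(a,S)$, and ends at the indicator of $\mathcal E_+(S')$. This proves~\eqref{eq_links} for $\mathcal E_+$, and time reversal gives it for $\mathcal E_-$.

Given the jump marks, distinct trajectories carry independent Bernoulli variables. So the conditional mean of $\chi_S$ vanishes unless every point of $S$ shares its trajectory with another point of $S$. In that case $\mathcal E_+(S')\cap\mathcal E_-(S\setminus S')$ occurs for some $S'\subseteq S$. Using $|\chi_S|\le\sigma^{-|S|}$, Cauchy--Schwarz and~\eqref{eq_links}, we get
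\[
(\E\chi_S)^2\le\prod_{a\in S}4\sigma^{-2}P(a,S).
\]
Expanding the product and summing over $S$,
\[
\sum_S(\E\chi_S)^2\le\sum_{k\ge0}\frac{(4\sigma^{-2})^k}{k!}\sum_{F:[k]\to[k]}\ \sum_{a_1,\dots,a_k\in\Sigma}\ \prod_{i=1}^kP(a_i,a_{F(i)}).
\]
Each component of the graph of the map $F$ is a tree with one extra edge. Bound the factor of that edge by $\max P$, and sum over the tree starting from its leaves. A component with $r$ vertices then contributes at most $n\kappa_*^r$. Let $c(F)$ be the number of components, and let $s:=4\sigma^{-2}\kappa_*=4/25$. By the exponential formula, the sum is at most
\[
\sum_{k\ge0}\frac{s^k}{k!}\sum_{F:[k]\to[k]}n^{c(F)}=\Big(\sum_{k\ge0}\frac{k^ks^k}{k!}\Big)^n\le(1-es)^{-n}\le2^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_paths}]
Here constants depend only on $d$. Let $b:=\lceil\kappa^{-C}\rceil$ with $C$ large. Suppose that a path of length $m$ contains more than $\vartheta m$ points of $\mathcal B$, and define $k$ by $b^k\le\vartheta m<b^{k+1}$. Take the first $b^k$ distinct points of $\mathcal B$ on the path. Place them, in order, at the leaves of a $b$-ary tree of height $k$.

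Select a random binary subtree: starting from the root, keep two uniformly chosen children of each kept node. Let $y_1,\dots,y_n$, with $n=2^k$, be the selected points in order, and let $y_0:=0$.

Condition on a leaf $y$ being selected. There are at most $b^i$ leaves $y'$ whose common ancestor with $y$ has height $i$, and each is selected with probability at most $(2/b)^i$. They are distinct points of $\Z^{d+1}$, so the sum of $|y-y'|^{-1/2}$ over them is at most $Cb^{i(1-1/(2d+2))}$. By the choice of $b$,
\[
\E\sum_{1\le l\ne l'\le n}|y_l-y_{l'}|^{-1/2}\le Cn\sum_{i\ge1}\big(2b^{-1/(2d+2)}\big)^i\le\frac{n\kappa}6.
\]

Each of the $2^{k-i}$ selected nodes at height $i\ge1$ is the common ancestor of exactly one consecutive pair $y_{l-1},y_l$. Their distance is at most the number of steps of the path between the first and last leaves below that node. Averaged over all nodes at height $i$, this number is at most $b^{i+1}/\vartheta$. By Jensen's inequality,
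\[
\E\sum_{l=1}^n\log(1+|y_l-y_{l-1}|)\le\log(1+m)+\sum_{i=1}^k2^{k-i}\log\Big(1+\frac{b^{i+1}}\vartheta\Big)\le Cn\log\frac b\vartheta.
\]

By Markov's inequality, for some selection both sums are at most three times these bounds. So $\mathcal B$ contains a sequence of $n$ distinct points with these two properties. By the first property, at least $n/2$ of the points form a $\kappa$-sparse set, which is determined by the sequence. The number of sequences with the second property is at most $(b/\vartheta)^{Cn}$, because $\sum_{y\in\Z^{d+1}}(1+|y|)^{-d-2}<\infty$. Hence the probability that $\mathcal B$ contains such a sequence is at most $((b/\vartheta)^C\sqrt\alpha)^{2^k}$. This is at most $2^{-2^k}$ if $C_d$ is large. Summing over all $k$ with $b^{k+1}>\vartheta m_0$ completes the proof.
\end{proof}

\section{Proofs of the estimates for the correctors}\label{a_est}

For $p=1$ all correctors vanish, so assume $p<1$.

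\begin{proof}[Proof of Lemma~\ref{lem_regular}]
In this proof constants may depend on $p$ and $K$. By hypercontractivity~\cite[Chapter 10]{OD}, every polynomial $f$ of degree at most $4$ in independent Bernoulli$(p)$ variables satisfies
\begin{equation}\label{eq_hyper}
\|f\|_2\le C\|f\|_1,\qquad\pi_p(|f|>s\|f\|_2)\le Ce^{-c\sqrt s}.
\end{equation}
By~\eqref{eq_g}, we have $\|\partial_\se g_r\|_2\le C/L$ for $r\in\{\ell,L\}$. So $\Gamma_x$ and $\Gamma(\Phi_2)$ have means $O(1/T)$, and hence $L^2$ norms $O(1/T)$. By~\eqref{eq_q}, the same holds for every $q\in\mathcal Q$. For $d=1$, \eqref{eq_gamma} gives $\|T\Gamma_x\|_2\le C/\Lambda$. The Poincar\'e inequality for functions supported in $B_0(\ell)$ gives $\|\Phi_1\|_2\le C\|g_\ell\|_2\le C\ell/L=C/\Lambda$.

Expand $\bar q:=q-\E q$ in the orthonormal products $\prod_{z\in S}\bar\xi(x+z)/\sqrt{p(1-p)}$, where $S\subset\Z^d\setminus\{0\}$ and $|S|\in\{1,2\}$. Only sets $S\subseteq B_0(\ell)$ occur. On the coefficients, $\cS$ acts as the generator of a symmetric Markov chain $(S_t)$, which records the positions of $|S|$ trajectories relative to one further trajectory. By the Schur test and~\eqref{eq_pair},
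\[
\|e^{t\cS}\bar q\|_2^2=\E[\bar q\,e^{2t\cS}\bar q]\le\|\bar q\|_2^2\,\max_S\PP_S(S_{2t}\subseteq B_0(\ell))\le\frac C{T^2}\Big(\frac{\ell^2}{\sv t}\Big)^{1/2}.
\]
Let $t_*:=T/\Lambda$ and $\Psi^0:=\int_0^{t_*}(1-t/t_*)\,e^{t\cS}\bar q\,dt$. Then $\|\Psi^0\|_2\le C/\Lambda$, and
\[
\|\cS\Psi^0+\bar q\|_2=\Big\|\frac1{t_*}\int_0^{t_*}e^{t\cS}\bar q\,dt\Big\|_2\le\frac{C\Lambda^{-1/4}}T.
\]

Obtain $\Psi_q$ from $\Psi^0$ by deleting the terms with $S\not\subseteq B_0(L)$. Since $\sv t_*=L^2/\Lambda$, the chain started in $B_0(\ell)$ leaves $B_0(L)$ before time $t_*$ with probability at most $Ce^{-c\Lambda}$. By the Schur test again, the deleted part has norm at most $Ce^{-c\Lambda}$. On polynomials of degree $2$, the operator $\cS$ has norm $O(\sv)$. So $\Psi_q$ obeys the same two bounds as $\Psi^0$. It follows that $\E\,\Gamma(\Psi_q)=-\E[\Psi_q\cS\Psi_q]\le C/(\Lambda T)$. Since $\Psi_q$ has $O(L^{2d})$ bounded coefficients, it is bounded by a power of $\sv$.

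Each quantity in the lemma is therefore a polynomial of degree at most $4$, or its absolute value. Its $L^2$ norm is smaller than the stated threshold by a factor of at least $\log^6\sv$. The lemma follows from~\eqref{eq_hyper}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_moments}]
We may take $m$ as large as we like. Let $u$ be one of the kernels $g$, $L\partial_\se g$, $T\nu_L$, and let $X(x):=\sum_zu(z)\bar\xi(x+z)$. We first show that
\begin{equation}\label{eq_max}
\big\|\max_{x\in\sB_j}|X(x)|\big\|_m\le C_m\beta.
\end{equation}
We use two standard facts. The first is Rosenthal's inequality,
\[
\|X(x)\|_m\le C_m\big(\sqrt{1-p}\,\|u\|_2+\|u\|_m\big)\le C_m\|u\|_2.
\]
The second is Kolmogorov's chaining bound. If $m>4d$, and on a box of radius $r$ we have $\|X(x)\|_m\le s$ and $\|X(x)-X(y)\|_m\le s(|x-y|/r)^{1/4}$, then the maximum of $|X|$ on that box has $L^m$ norm at most $C_ms$.

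Let $d\ge2$. Since $g$ is constant on $B_0(\ell/4)$, \eqref{eq_g} gives
\[
\|u\|_2+\ell\|\partial_\se u\|_2\le\begin{cases}C(L/\sv)\log\Lambda&\text{if }d=2;\\ C\Lambda^dL^{2-d/2}/\sv&\text{if }d\ge3.\end{cases}
\]
In both cases this is at most $\log^{-2/5}\sv$. Covering $\sB_j$ by $O(\Lambda^d)$ boxes of radius $\ell$, we bound the left side of~\eqref{eq_max} by $C_m\Lambda^{d/m}\log^{-2/5}\sv$. This is at most $C_m\beta$ for large $m$.

Let $d=1$. Then $u$ is supported in $B_0(L)$ and has total variation at most $CL/\sv$, because $\mathsf a$ is linear on each half-line. Since $L^3/\sv^2=K^{3/2}$, Rosenthal's inequality gives
\[
\|X(x)\|_m\le C_m\Big(K^{3/4}\sqrt{1-p}+\frac1{\log\sv}\Big),\qquad\|X(x)-X(y)\|_m\le C_mK^{3/4}\Big(\frac{|x-y|}L\Big)^{1/2}.
\]
Taking the geometric mean, $\|X(x)-X(y)\|_m\le C_m\beta(|x-y|/L)^{1/4}$. Chaining with $r=RL$ proves~\eqref{eq_max}.

It remains to bound $T\Gamma(\Phi_2)(x)$. The edges at $x$ contribute $\frac{\lambda^2}2X(x)^2$ each, with $u=L\partial_\se g$. The other edges contribute at most
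\[
C\sum_{z,\se}(L\partial_\se g(z))^2\,\big(\xi(x+z+\se)-\xi(x+z)\big)^2.
\]
For $d\ge2$ this is at most $C\beta^2$ for every $\xi$. For $d=1$ it is at most $CL^2/\sv^2$ times the number of vacant sites within distance $L$ of $\sB_j$. That number has $L^m$ norm at most $C_m((1-p)L+\sqrt L)$. In all cases, $\|\max_{\sB_j}T\Gamma(\Phi_2)\|_m\le C_m\beta^2$.

Since $\beta^2/\delta\le\beta$, these bounds cover $u_j$ and the first four terms of the penalty. The last term is negligible, by Lemma~\ref{lem_regular} and a union bound over $\sB_j$.
\end{proof}

\end{document}
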